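\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Es}{\mathbb E}
\newcommand{\Rs}{\mathbb R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\bv}{\mathbf v}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Minimax Filtering Under Pointwise Model Uncertainty:\\ a Dimension-Free Guarantee for Kalman-Like Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study state estimation when each transition density of a time-invariant Gaussian model, possibly degenerate, may be wrong by at most $c$ in relative entropy, at every time and for every value of the state. The minimax filter for this ambiguity set is not known, and a nonlinear filter could exploit the pointwise bound. We prove that it can gain no more than an absolute constant. For every stabilizable and detectable model and every $c>0$, the long-run minimax mean square error exceeds the nominal Kalman error by an amount of exact order $\sigma\sqrt c+\gamma^2c$. Here $\sigma$ measures the autocovariance of the Kalman error and $\gamma$ is the optimal $H_\infty$ level. The constants do not depend on the model, its dimensions or the tolerance, and a risk sensitive filter with an explicit parameter attains this order. Likewise, under amplitude-bounded disturbances no filter improves on the $H_\infty$ level by more than an absolute factor. Examples show that neither the Kalman filter nor the incremental robust Kalman filter has such a guarantee, and that for time-varying models all linear filters can fail to have one.
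\end{abstract}

\begin{IEEEkeywords}
Robust Kalman filtering, minimax problem, rectangular ambiguity set, least favorable model, Hankel operator.
\end{IEEEkeywords}

\section{Introduction}
The optimality of the Kalman filter rests on an exact model. A common way to allow for modeling errors is to let a hostile player, nature, choose the actual model within a Kullback-Leibler (KL) ball about the nominal one. When a single constraint is imposed on the whole trajectory, the minimax filter is a risk sensitive filter \cite{Whittle,BJP,YUP,HS}, and it is closely related to the $H_\infty$ filter \cite{HSK}.

A single constraint lets nature spend its budget on a few transitions. For this reason Levy and Nikoukhah \cite{LN} assigned a tolerance to each time step, and Yi and Zorzi \cite{YZ} extended their filter to degenerate densities. The game solved in these papers is myopic: each move accounts for the next error only. The resulting recursion converges for small tolerances \cite{Zorzi,YZ}, but this does not compare its long-run worst case error with that of other filters. Linear rules have also been proved optimal for Gaussian nominal models with independent uncertain noises \cite{FFZFL,TIKK} and with Wasserstein balls \cite{KHMH,AW}. In these cases the least favorable model is Gaussian, and this is what excludes nonlinear competitors.

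The incremental constraint is still an average over the hidden state, so a transition density may be arbitrarily wrong at some states. To say that every transition is accurate to within $c$, one must impose the constraint pointwise. This gives the rectangular ambiguity sets of robust dynamic programming \cite{Iyengar}, whose continuous time counterpart is the bounded drift model of Chen and Epstein \cite{CE}. A Gaussian model with a random drift does not belong to such a set, because its drift is unbounded, and the usual saddle point argument is lost. Existence results and implicit characterizations of the minimax filter are available in continuous time \cite{JKS,ZX}. They do not tell how much is lost by using a Kalman-like filter. In static problems, linear estimators are nearly minimax for a scalar functional \cite{Donoho}. For vectors, the general guarantee deteriorates logarithmically with the number of quadratic constraints \cite{JN1,JN2}. Here there is one constraint per time step, so a bound of that kind diverges with the horizon.

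This paper determines the minimax risk under pointwise tolerances up to an absolute constant. Let $\Rc_0$ be the nominal steady state Kalman error, and let $\sigma$ and $\gamma$ be the two constants of the nominal model defined in Section~\ref{sec:form}. Theorem~\ref{thm:main} states that the long-run minimax risk over all causal filters lies between
\begin{equation}\label{eq:delta}
\Rc_0+10^{-4}\delta(c)\quad\text{and}\quad \Rc_0+\delta(c),\qquad \delta(c):=2\sigma\sqrt{2c}+2\gamma^2c .
\end{equation}
The upper bound is achieved by a fixed gain filter of the nominal order, even against a single constraint on the trajectory. The same bounds therefore hold for the incremental sets. The filter is the classical risk sensitive one, and the passage from its exponential cost to a worst case bound is also classical \cite{BJP}. The new parts are the formula (\ref{eq:delta}) and, above all, the lower bound, which requires models that obey the pointwise constraint and defeat every nonlinear filter. The constant $10^{-4}$ is not optimized, and we do not claim that a linear filter is exactly minimax.

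The paper is organized as follows. Section~\ref{sec:form} formulates the problem. Section~\ref{sec:filter} analyzes the filter. Sections~\ref{sec:feedback} and~\ref{sec:drift} construct the unfavorable models responsible for the two terms of $\delta(c)$. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:examples} contains three examples, and Section~\ref{sec:conc} concludes.

\emph{Notation:} $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm and $\|\cdot\|_F$ the Frobenius norm. Inequalities between symmetric matrices are in the semidefinite order, and $[K]_{st}$ is the block of $K$ in position $(s,t)$. $D(\cdot,\cdot)$ is the KL divergence. $\Es$ and $\tilde\Es$ denote nominal and actual expectations, unless another law is specified. $H^2$ is the Hardy space of the unit disc and $H^2_-$ its orthogonal complement in $L^2$. Their norm is $\|\cdot\|_2$, and $\oint$ is the average over the unit circle.

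\section{Robust filtering with a pointwise tolerance}\label{sec:form}
The nominal model is
\begin{equation}\label{eq:model}
x_{t+1}=Ax_t+Bv_t,\qquad y_t=Cx_t+Dv_t,\qquad x_0=0,
\end{equation}
where $x_t\in\Rs^n$ and $v_t\in\Rs^m$ is normalized white Gaussian noise. As in \cite{YZ}, we assume that $[B^\top\ D^\top]^\top$ has full column rank, $R:=DD^\top>0$ and $BD^\top=0$. We also assume that $(A,B)$ is stabilizable and $(A,C)$ is detectable. There is no rank condition on $BB^\top$, so the transition density $\phi_t(z_t|x_t)$ of $z_t:=[x_{t+1}^\top\ y_t^\top]^\top$ may be degenerate. Given a matrix $L$, we want to estimate $Lx_t$ from $Y_{t-1}:=(y_0,\dots,y_{t-1})$.

Fix a horizon $T$ and let $\bv$ stack $v_0,\dots,v_{T-1}$. Given $x_t$, the support of $\phi_t$ is in one-to-one correspondence with $v_t$. An actual model with the nominal supports is thus a law $\tilde f$ of $\bv$, the nominal law being $f=\Nc(0,I)$. Let $\kappa_t$ be the divergence from $\Nc(0,I)$ of the conditional law of $v_t$ given $v_0,\dots,v_{t-1}$. It equals the divergence between the actual and the nominal transition densities, and $D(\tilde f,f)=\sum_t\tilde\Es[\kappa_t]$. For $c>0$ we consider three ambiguity sets:
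\begin{itemize}
\item $\Bc^{\rm pw}$ contains the models generated by densities $\tilde\phi_t(z_t|x_t,Y_{t-1})$ whose divergence from $\phi_t(z_t|x_t)$ is at most $c$ for all $t$, $x_t$ and $Y_{t-1}$;
\item $\Bc^{\rm inc}$ contains the models with $\tilde\Es[\kappa_t|Y_{t-1}]\le c$ for all $t$, which is the constraint of \cite{LN,YZ} applied to normalized densities;
\item $\Bc^{\rm tot}$ contains the models with $D(\tilde f,f)\le cT$.
\end{itemize}
Then $\Bc^{\rm pw}\subseteq\Bc^{\rm inc}\subseteq\Bc^{\rm tot}$. A filter $g$ is any sequence of measurable functions $g_t(Y_{t-1})$, which may depend on $T$. Its risk and the minimax risk over a set $\Bc$ are
\[
J_T(\tilde f,g)=\frac1T\sum_{t=1}^T\tilde\Es\big[|Lx_t-g_t(Y_{t-1})|^2\big],\qquad
\Rc_T(\Bc)=\inf_g\sup_{\tilde f\in\Bc}J_T(\tilde f,g).
\]
Allowing nature to use the whole past does not change the pointwise problem. This is a discrete time form of the mimicking argument of \cite{Gyongy}.

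\begin{lemma}\label{lem:mimic}
If $\kappa_t\le c$ almost surely under $\tilde f$ for all $t$, then there is $\check f\in\Bc^{\rm pw}$ such that $J_T(\check f,g)=J_T(\tilde f,g)$ for every $g$.
\end{lemma}
\begin{proof}
Let $\check\phi_t$ be the conditional law of $z_t$ given $(x_t,Y_{t-1})$ under $\tilde f$. By convexity, its divergence from $\phi_t$ is at most $c$ outside a null set, on which we put $\check\phi_t=\phi_t$. Since $(x_{t+1},Y_t)$ is a function of $(Y_{t-1},z_t)$, induction shows that $(x_t,Y_{t-1})$ has the same law in both models for each $t$.
\end{proof}

The errors of a linear filter at times $1,\dots,T$ form a vector $E\bv$, and we call $E$ its error matrix. Suppose that $\bv\sim\Nc(0,S)$ with $S>0$. Let $E^S$ be the error matrix of the conditional mean, and let $K^S_t$ be the conditional covariance of $(Lx_1,\dots,Lx_t)$ given $Y_{t-1}$. Put
\[
\tau(S)^2:=\sum_{t=1}^T\tr[(K_t^S)^2]_{tt}=\sum_{t=1}^T\sum_{s=1}^t\|[K_t^S]_{st}\|_F^2 .
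\]
In the nominal case $S=I$ we write $E^0$ and $K_t$. The matrix $K_t$ does not depend on $T$.

\begin{lemma}\label{lem:gauss}
For the error matrix $E$ of any linear filter,
\begin{equation}\label{eq:orth}
[ES(E^S)^\top]_{st}=[K^S_t]_{st},\qquad s\le t .
\end{equation}
Moreover, $\tau(S)\le\|ES(E^S)^\top\|_F$ and $\tau(S)\le\sqrt2\,\|ESE^\top\|_F$.
\end{lemma}
\begin{proof}
For $s\le t$, the error at time $s$ differs from $Lx_s$ by a linear function of $Y_{t-1}$, while the optimal error at time $t$ is independent of $Y_{t-1}$. This proves (\ref{eq:orth}) and the first inequality. Taking $E=E^S$ in (\ref{eq:orth}) and using symmetry, we get $\|E^SS(E^S)^\top\|_F^2\le2\tau(S)^2$. The Cauchy-Schwarz inequality gives $\|Z_1Z_2^\top\|_F^2\le\|Z_1Z_1^\top\|_F\|Z_2Z_2^\top\|_F$. With $Z_1=ES^{1/2}$ and $Z_2=E^SS^{1/2}$ this yields $\tau(S)^2\le\|ESE^\top\|_F\sqrt2\,\tau(S)$.
\end{proof}

Let $\bar P_t$ and $\bar G_t$ be the error covariance and the gain of the nominal Kalman predictor. Under our assumptions $\bar P_t$ increases to a limit $\bar P$, and $\bar A_t:=A-\bar G_tC$ tends to a stable matrix $\bar A$ \cite{LR}. The constants in (\ref{eq:delta}) are
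\[
\Rc_0:=\tr(L\bar PL^\top),\qquad \sigma^2:=\sum_{k\ge0}\|L\bar A^k\bar PL^\top\|_F^2,\qquad \gamma^2:=\sup_{t\ge1}\|K_t\| .
\]
By (\ref{eq:orth}), $[K_t]_{ts}=L\bar A_{t-1}\cdots\bar A_s\bar P_sL^\top$. These products decay exponentially in $t-s$, uniformly in $s$. Hence, as $t,T\to\infty$,
\begin{equation}\label{eq:limits}
\tr[K_t]_{tt}\to\Rc_0,\qquad \tr[K_t^2]_{tt}\to\sigma^2,\qquad \frac{\|E^0\|_F^2}T\to\Rc_0,\qquad \frac{\tau(I)^2}T\to\sigma^2 .
\end{equation}
In particular $\sigma^2\le\gamma^2\Rc_0$. The nominal conditional covariance of $\bv$ given $Y_{t-1}$ is the orthogonal projector $\Pi_t$ onto the inputs that give $Y_{t-1}=0$. Therefore
\begin{equation}\label{eq:gamma}
\gamma^2=\sup\Big\{\sum_{s=1}^t|Lx_s|^2\ :\ t\ge1,\ \sum_{s<t}|v_s|^2\le1,\ Y_{t-1}=0\Big\}.
\end{equation}
Thus $\gamma$ is at most the $H_\infty$ norm of the error of any linear filter, and it is finite by detectability. Proposition~\ref{prop:upper} below recovers the known fact that $\gamma$ is the infimum of these norms \cite{HSK}. If $\gamma=0$, then $Lx_t$ is a function of $Y_{t-1}$ and the problem is trivial. We assume $\gamma>0$. Then $L\bar PL^\top\ne0$, so that $\sigma>0$.

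We will use twice the variational inequality \cite{DE}
\begin{equation}\label{eq:DV}
\tilde\Es[F]\le D(\tilde f,f')+\ln\Es_{f'}[e^F],
\end{equation}
valid for any two laws $\tilde f,f'$ with finite divergence and any $F$ of constant sign.

\section{Low-rank risk sensitive filter}\label{sec:filter}
For $\theta>0$, consider the iteration that starts from $P_0=0$ and is given by
\begin{equation}\label{eq:ric}
\begin{aligned}
\tilde P_t&=P_t+\theta P_tL^\top(I-\theta LP_tL^\top)^{-1}LP_t,\\
G_t&=A\tilde P_tC^\top(C\tilde P_tC^\top+R)^{-1},\\
P_{t+1}&=(A-G_tC)\tilde P_t(A-G_tC)^\top+G_tRG_t^\top+BB^\top .
\end{aligned}
\end{equation}
For $L=I$ this is the low-rank risk sensitive iteration of \cite{YZ}. Algorithm~\ref{alg} uses its limit gain, with a parameter that is an explicit function of the tolerance.

\begin{algorithm}[h]
\caption{Fixed gain filter for the tolerance $c$}\label{alg}
\begin{algorithmic}[1]
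\State $\theta=(\gamma^2+\sigma/\sqrt{2c})^{-1}$
\State $G=\lim_{t\to\infty}G_t$, with $G_t$ given by (\ref{eq:ric})
\State $\hat x_0=0$, \ $\hat x_{t+1}=A\hat x_t+G(y_t-C\hat x_t)$, \ $g_t=L\hat x_t$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:upper}
Let $0<\theta<\gamma^{-2}$. Then (\ref{eq:ric}) is well defined and converges, and $A-GC$ is stable for the limit gain $G$. For every $T$, the error matrix $E$ of the filter with gain $G$ satisfies $\theta\|E\|^2<1$ and
\begin{equation}\label{eq:logdet}
-\frac1{\theta T}\ln\det(I-\theta E^\top E)\le\Rc_0+\frac{\theta\sigma^2}{1-\theta\gamma^2}.
\end{equation}
The filter $g$ of Algorithm~\ref{alg} satisfies $J_T(\tilde f,g)\le\Rc_0+\delta(c)$ for all $T$ and all $\tilde f\in\Bc^{\rm tot}$.
\end{proposition}
\begin{proof}
To tilt a law by a positive function means to multiply by it and normalize. If $x\sim\Nc(0,P_t)$, then $\exp(\theta|Lx|^2/2)$ is integrable if and only if $\theta LP_tL^\top<I$. In that case its mean is $\det(I-\theta LP_tL^\top)^{-1/2}$ and the tilted covariance is $\tilde P_t$.

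Condition the nominal law on $Y_{t-1}=0$ and tilt it by $\exp(\frac\theta2\sum_{s\le t}|Lx_s|^2)$. This function is integrable because $\theta\|K_t\|\le\theta\gamma^2<1$. Conditioning and tilting commute. By induction, therefore, $\theta LP_tL^\top<I$, and $\tilde P_t$ is the covariance of $x_t$ under the tilted law. Under this law the covariance of $\bv$ is at most $(1-\theta\gamma^2)^{-1}\Pi_t$, and the covariance of $(Lx_1,\dots,Lx_t)$ is $K_t(I-\theta K_t)^{-1}$. Hence
\begin{equation}\label{eq:tilt}
P_t\le\tilde P_t\le\frac{\bar P}{1-\theta\gamma^2},\qquad
L\tilde P_tL^\top\le[K_t]_{tt}+\frac{\theta}{1-\theta\gamma^2}[K_t^2]_{tt}.
\end{equation}
The map $P_t\mapsto\tilde P_t$ preserves the order: it equals $(P_t^{-1}-\theta L^\top L)^{-1}$ for $P_t>0$, and it is continuous. So does the Riccati map $\tilde P_t\mapsto P_{t+1}$. Thus $P_t$ increases to a limit $P$. The matrices $(I-\theta LP_tL^\top)^{-1}=I+\theta L\tilde P_tL^\top$ are bounded, so $\theta LPL^\top<I$ and $(\tilde P_t,G_t)$ has a limit $(\tilde P,G)$. By (\ref{eq:limits}) and (\ref{eq:tilt}),
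\begin{equation}\label{eq:Lambda}
\Lambda:=-\ln\det(I-\theta LPL^\top)=\ln\det(I+\theta L\tilde PL^\top)\le\theta\Big(\Rc_0+\frac{\theta\sigma^2}{1-\theta\gamma^2}\Big).
\end{equation}

Suppose that $\xi^*(A-GC)=\mu\xi^*$ with $|\mu|\ge1$. The last line of (\ref{eq:ric}) and $\tilde P\ge P$ give $\xi^*G=0$ and $\xi^*B=0$. Then $\xi^*A=\mu\xi^*$, and stabilizability forces $\xi=0$. So $A-GC$ is stable.

The error $e_t=x_t-\hat x_t$ obeys $e_{t+1}=(A-GC)e_t+(B-GD)v_t$ with $e_0=0$. Let $P'_t$ be its covariance under the nominal law tilted by $\exp(\frac\theta2\sum_{s<t}|Le_s|^2)$. Monotonicity and the last line of (\ref{eq:ric}) give $P_t'\le P$ by induction. Each further tilt therefore multiplies the normalizing constant by at most $e^{\Lambda/2}$, and
\[
\Es\big[\exp(\theta|E\bv|^2/2)\big]\le e^{T\Lambda/2}.
\]
This proves $\theta\|E\|^2<1$ and, with (\ref{eq:Lambda}), also (\ref{eq:logdet}). Finally, (\ref{eq:DV}) gives
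\[
J_T(\tilde f,g)\le\frac{2c+\Lambda}\theta\le\Rc_0+\frac{2c}\theta+\frac{\sigma^2}{\theta^{-1}-\gamma^2},\qquad\tilde f\in\Bc^{\rm tot}.
\]
For the parameter of Algorithm~\ref{alg} the right hand side equals $\Rc_0+\delta(c)$.
\end{proof}

The next corollary provides the direction in which nature will inflate the noise covariance.

\begin{corollary}\label{cor:X}
For every $T$ there are a linear filter, with error matrix $E$, and a symmetric matrix $X$ such that
\[
E^\top E\le X\le2\gamma^2I,\qquad\sum_{s}\|[X]_{ts}\|_F^2\le4\sigma^2\quad\text{for every }t .
\]
\end{corollary}
\begin{proof}
Take $\theta=1/(2\gamma^2)$ in Proposition~\ref{prop:upper}, and let $\mathsf E$ be the stable transfer function from $v$ to $Le$. Since $\theta\|E\|^2<1$ for all $T$, its $H_\infty$ norm is at most $\sqrt2\,\gamma$. From $-\ln(1-x)\ge x+x^2/2$ and (\ref{eq:logdet}) we get
\[
\frac{\|E\|_F^2}T+\frac\theta2\,\frac{\|EE^\top\|_F^2}T\le\Rc_0+2\theta\sigma^2 .
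\]
The Kalman predictor is optimal, so $\|E\|_F^2\ge\|E^0\|_F^2=T\Rc_0+o(T)$. Along each block diagonal, the blocks of $EE^\top$ converge to the stationary autocovariance of $Le_t$. Letting $T\to\infty$ and using the Fatou lemma and the Parseval identity, we obtain $\oint\|\mathsf E^*\mathsf E\|_F^2\le4\sigma^2$.

Define $X$ by $\bv^\top X\bv=\sum_{t\ge1}|Le_t|^2$, where the input is $\bv$ followed by zeros. Then $E^\top E\le X\le2\gamma^2I$. The blocks in a row of $X$ are Fourier coefficients of $\mathsf E^*\mathsf E$ with distinct indices, which gives the last bound.
\end{proof}

\section{An unfavorable model with saturated feedback}\label{sec:feedback}
In this section we obtain the term $\sigma\sqrt c$. We inflate the covariance of the noise, and then we clip the drift of the inflated model so that the pointwise constraint holds. A nonlinear filter might take advantage of the clipping. The following lemma, which rests on the risk seeking counterpart of the exponential cost \cite{Whittle}, limits that advantage.

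\begin{lemma}\label{lem:seek}
Let $S>0$ and $D(\tilde f,\Nc(0,S))\le d$. Then every filter $g$ satisfies
\[
TJ_T(\tilde f,g)\ge\tr\big(E^SS(E^S)^\top\big)-2\tau(S)\sqrt{2d}.
\]
\end{lemma}
\begin{proof}
Fix $\theta>0$ and put $\alpha_t=\exp(-\frac\theta2\sum_{s\le t}|Lx_s-g_s|^2)$, with $\alpha_0=1$. Expectations without a tilde are taken here under $\Nc(0,S)$. Given $Y_{t-1}$, the first $t$ errors are Gaussian with covariance $K^S_t$ and some mean $\mu$. With $\Omega=I+\theta K_t^S$,
\[
\Es[\alpha_t|Y_{t-1}]=(\det\Omega)^{-1/2}\exp\big(-\tfrac\theta2\mu^\top\Omega^{-1}\mu\big).
\]
The same formula gives $\Es[\alpha_{t-1}|Y_{t-1}]$, with $\Omega$ and $\mu$ replaced by the parts $\Omega'$ and $\mu'$ that correspond to the first $t-1$ errors. By the Schur complement formulas, $\mu^\top\Omega^{-1}\mu\ge\mu'^\top\Omega'^{-1}\mu'$ and $\det\Omega'/\det\Omega=\det[\Omega^{-1}]_{tt}$. Hence $\Es[\alpha_t]\le(\det[\Omega^{-1}]_{tt})^{1/2}\,\Es[\alpha_{t-1}]$. Moreover,
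\[
\ln\det[\Omega^{-1}]_{tt}\le\tr[\Omega^{-1}-I]_{tt}\le-\theta\tr[K_t^S]_{tt}+\theta^2\tr[(K_t^S)^2]_{tt}.
\]
Summing over $t$ and applying (\ref{eq:DV}) to $F=\ln\alpha_T$, we find
\[
TJ_T(\tilde f,g)\ge\tr\big(E^SS(E^S)^\top\big)-\theta\tau(S)^2-2d/\theta .
\]
It remains to optimize over $\theta$.
\end{proof}

\begin{proposition}\label{prop:feedback}
If $\gamma^2\sqrt c\le40\sigma$, then $\liminf_{T\to\infty}\Rc_T(\Bc^{\rm pw})\ge\Rc_0+\sigma\sqrt c/320$.
\end{proposition}
\begin{proof}
Take $E$ and $X$ from Corollary~\ref{cor:X}, and put
\[
\beta=\frac1{80},\qquad\eta=\frac{\beta\sqrt c}\sigma,\qquad S=I+\eta X .
\]
The hypothesis gives $2\eta\gamma^2\le1$, so $I\le S\le2I$.

\emph{The Gaussian model.} By (\ref{eq:orth}) in the nominal case, $\tr(E^S(E^0)^\top)=\|E^0\|_F^2$. Expanding the inequality $\|E^SS^{1/2}-E^0S^{-1/2}\|_F^2\ge0$, we get
\[
\tr\big(E^SS(E^S)^\top\big)\ge\|E^0\|_F^2+\tr\big(E^0(I-S^{-1})(E^0)^\top\big).
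\]
Now $I-S^{-1}\ge\frac\eta2X\ge\frac\eta2E^\top E$, and $\|E(E^0)^\top\|_F\ge\tau(I)$ by Lemma~\ref{lem:gauss}. Therefore
\begin{equation}\label{eq:gain}
\tr\big(E^SS(E^S)^\top\big)\ge\|E^0\|_F^2+\frac\eta2\,\tau(I)^2 .
\end{equation}
The same lemma gives
\begin{equation}\label{eq:tauS}
\tau(S)\le\sqrt2\,\|ESE^\top\|_F\le2\sqrt2\,\|X\|_F\le4\sqrt2\,\sigma\sqrt T .
\end{equation}

\emph{Clipping.} Write $S=\Phi\Phi^\top$ with $\Phi$ block lower triangular, and let $\mathbf w\sim\Nc(0,I)$ have blocks $w_t$. The Gaussian model is
\[
v_t=[\Phi]_{tt}w_t+u_t,\qquad u_t=\sum_{s<t}[\Phi]_{ts}w_s .
\]
Here $u_t$ is the conditional mean of $v_t$ given its past, and $\Sigma_t=[\Phi]_{tt}[\Phi]_{tt}^\top$ is the conditional covariance. Since $S\ge I$, the formulas for Gaussian conditioning give $I\le\Sigma_t\le I+\eta[X]_{tt}$ and
\[
\Es|u_t|^2\le\eta^2\sum_{s<t}\|[X]_{ts}\|_F^2\le4\beta^2c,\qquad\|\Sigma_t-I\|_F^2\le4\beta^2c .
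\]
Let $\bar u_t$ be the projection of $u_t$ onto the ball of radius $\sqrt c$, and let $\tilde f$ be the law of the sequence $v_t=[\Phi]_{tt}w_t+\bar u_t$. The sequences $v$ and $w$ determine each other causally. Since $x-1-\ln x\le(x-1)^2/2$ for $x\ge1$,
\[
\kappa_t\le\tfrac12|\bar u_t|^2+\tfrac14\|\Sigma_t-I\|_F^2\le c .
\]
Thus Lemma~\ref{lem:mimic} applies to $\tilde f$.

\emph{The effect of clipping.} Let $\mathbf r$ have blocks $r_t=u_t-\bar u_t$. We have $|r_t|\le|u_t|^2/(4\sqrt c)$. A centered Gaussian vector satisfies $\Es|u_t|^4\le3(\Es|u_t|^2)^2$, so $\Es|r_t|^2\le3\beta^4c$. Under $\tilde f$ we have $\Phi^{-1}\bv=\mathbf w-\Phi^{-1}\mathbf r$, and block $t$ of $\Phi^{-1}\mathbf r$ depends only on $w_0,\dots,w_{t-1}$. The chain rule and $\|\Phi^{-1}\|\le1$ give
\[
D(\tilde f,\Nc(0,S))=\tfrac12\Es|\Phi^{-1}\mathbf r|^2\le\tfrac32\beta^4cT .
\]
We insert this bound, (\ref{eq:gain}) and (\ref{eq:tauS}) in Lemma~\ref{lem:seek}, and use (\ref{eq:limits}). Since $8\sqrt6<20$,
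\[
\liminf_{T\to\infty}\Rc_T(\Bc^{\rm pw})\ge\Rc_0+\Big(\frac\beta2-20\beta^2\Big)\sigma\sqrt c=\Rc_0+\frac{\sigma\sqrt c}{320}.\qedhere
\]
\end{proof}

\section{An unfavorable model with bounded drift}\label{sec:drift}
We now turn to the term $\gamma^2c$. By (\ref{eq:gamma}), there is an input that moves $Lx_t$ substantially before it shows up in the observations. Nature would like to superpose delayed copies of it with independent Gaussian weights. The sum is unbounded, however, and a filter that knows a bound on the sum can use it to infer the weights that it has not yet seen. We first replace the input by one that has a single time scale. We then confine the weights in a way that reveals little about them.

For the first step we use the reproducing kernel thesis of Bonsall \cite{Bonsall}, in the following form due to Treil \cite[Theorem~1.1]{Treil}. Let $k_\lambda(\zeta)=\sqrt{1-|\lambda|^2}/(1-\bar\lambda\zeta)$ for $|\lambda|<1$. If $\Gamma$ is a Hankel operator from the scalar space $H^2$ into a vector valued space $H^2_-$, then
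\begin{equation}\label{eq:RKT}
\|\Gamma\|\le2\sqrt e\,\sup_{|\lambda|<1}\|\Gamma k_\lambda\|_2 .
\end{equation}
For a vector valued domain the constant grows with the dimension \cite{NPTV}. We avoid this loss by factoring a scalar function out of the extremal input.

Identify an input with the series $\sum_tv_t\zeta^t$. The series of $(Lx_{t+1})_{t\ge0}$ and $(y_t)_{t\ge0}$ are obtained by multiplying it by
\[
\mathsf L(\zeta)=L(I-\zeta A)^{-1}B,\qquad\mathsf H(\zeta)=D+\zeta C(I-\zeta A)^{-1}B .
\]
For a power series $\varphi$, let $\varphi|_N$ be the polynomial formed by its first $N$ terms.

\begin{lemma}\label{lem:atom}
There are $N\ge1$, $|\lambda|<1$ and a $\mathbb C^m$-valued function $a\in H^2$ such that
\[
|a|\le|k_\lambda|\ \text{ on the unit circle},\qquad(\mathsf Ha)|_N=0,\qquad\|(\mathsf La)|_N\|_2^2\ge\gamma^2/11 .
\]
\end{lemma}
\begin{proof}
Since $4e<11$, by (\ref{eq:gamma}) there are $N$ and a vector polynomial $p$ with $\|p\|_2<1$, $(\mathsf Hp)|_N=0$ and $\|(\mathsf Lp)|_N\|_2^2>4e\gamma^2/11$. By the Fej\'er-Riesz theorem, there is a scalar polynomial $F$ without zeros in the closed disc such that $|F|^2=|p|^2+1-\|p\|_2^2$ on the circle. Then $\|F\|_2=1$. The function $h=p/F$ is analytic on the closed disc, and it satisfies $|h|\le1$ on the circle and $(\mathsf Hh)|_N=0$.

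Let $\Gamma\varphi$ be the projection of $\zeta^{-N}((\mathsf Lh)|_N)\varphi$ onto $H^2_-$, for scalar $\varphi\in H^2$. This is a Hankel operator, and $\|\Gamma\varphi\|_2=\|(\mathsf Lh\varphi)|_N\|_2$. Taking $\varphi=F$ shows that $\|\Gamma\|^2>4e\gamma^2/11$. By (\ref{eq:RKT}), $\|\Gamma k_\lambda\|_2^2>\gamma^2/11$ for some $\lambda$. We take $a=hk_\lambda$.
\end{proof}

For the second step we use the Gaussian correlation inequality of Royen \cite{Royen}: under a centered Gaussian law on $\Rs^d$, the probability of the intersection of two closed convex sets, both symmetric about the origin, is at least the product of their probabilities. The next lemma is an instance of the known subadditivity of Dirichlet eigenvalues under such intersections; see \cite{Huang} for the result of Schmuckenschl\"ager, and also \cite{FP}. We prove it in the form that we need.

\begin{lemma}\label{lem:dirichlet}
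Let $\mu=\Nc(0,I_d)$, let $W$ be a matrix with $d$ columns, and put $\mathcal E(\psi)=\int|W\nabla\psi|^2d\mu$. Let $\nu_1,\dots,\nu_k$ be seminorms on $\Rs^d$ such that $\int\nu_i\,d\mu\le\alpha<\rho$ and $|W\nabla\nu_i|^2\le\beta$ almost everywhere. Let $\mathcal K=\{\max_i\nu_i<\rho\}$. Then
\[
\mathcal E_*:=\inf\Big\{\mathcal E(\psi):\psi\in C_c^\infty(\mathcal K),\ \int\psi^2d\mu=1\Big\}\le\frac{k\beta}{(\rho-\alpha)^2}.
\]
\end{lemma}
\begin{proof}
Let $M=W^\top W$. Replacing $M$ by $M+\varepsilon I$ increases $\mathcal E$ and changes $\beta$ by $O(\varepsilon)$, so we may assume $M>0$. Let $\xi_s$ be the stationary Ornstein-Uhlenbeck process $d\xi_s=-M\xi_s\,ds+(2M)^{1/2}d\mathsf w_s$, where $\mathsf w$ is a Brownian motion. Its invariant law is $\mu$ and its Dirichlet form is $\mathcal E$.

For an open set $\mathcal O$, let $\mathsf T_s^{\mathcal O}$ be the semigroup of the process killed on leaving $\mathcal O$. It is self-adjoint on $L^2(\mathcal O,\mu)$, and its form is the closure of $\mathcal E$ on $C_c^\infty(\mathcal O)$ \cite{FOT}. The probability of staying in $\mathcal O$ during $[0,s]$ is $p_s(\mathcal O)=\langle1,\mathsf T^{\mathcal O}_s1\rangle$. By the spectral theorem, $p_s(\mathcal K)\le e^{-s\mathcal E_*}$.

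Put $\mathcal K_i=\{\nu_i<\rho\}$ and $\chi_i=\max(\rho-\nu_i,0)$. The function $\chi_i$ belongs to the form domain for $\mathcal K_i$, and it satisfies $0\le\chi_i\le\rho$, $\mathcal E(\chi_i)\le\beta$ and $\int\chi_i^2d\mu\ge(\rho-\alpha)^2$. The Jensen inequality for its spectral measure gives
\[
\rho^2p_s(\mathcal K_i)\ge\langle\chi_i,\mathsf T_s^{\mathcal K_i}\chi_i\rangle\ge(\rho-\alpha)^2e^{-s\beta/(\rho-\alpha)^2}.
\]
Apply the correlation inequality to the values of $\xi$ on a finite grid in $[0,s]$, and to the $k$ events on which $\nu_i(\xi)\le\rho'$ along the grid. Refining the grid and then letting $\rho'\uparrow\rho$, we obtain $p_s(\mathcal K)\ge\prod_ip_s(\mathcal K_i)$ by continuity of the paths. The claim follows as $s\to\infty$.
\end{proof}

\begin{proposition}\label{prop:drift}
For all sufficiently large $T$, there is a law $\tilde f$ under which $|v_t|\le1$ for all $t$ and $J_T(\tilde f,g)\ge\gamma^2/8000$ for every filter $g$.
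\end{proposition}
\begin{proof}
Take $N$, $\lambda$ and $a=\sum_{t\ge0}a_t\zeta^t$ from Lemma~\ref{lem:atom}, and write $b=(\mathsf La)|_N=\sum_{i<N}b_i\zeta^i$. Coefficients with other indices are zero. We identify $\epsilon=(\epsilon_0,\dots,\epsilon_{T-1})\in\mathbb C^T$ with a vector of $\Rs^{2T}$, and we let $\mu$ be the standard Gaussian law on this space. Define real matrices $U_t$ and $W_t$ by
\[
U_t\epsilon=\re\sum_ka_{t-k}\epsilon_k\quad(0\le t<T),\qquad W_t\epsilon=\re\sum_kb_{t-k}\epsilon_k\quad(N-1\le t<T).
\]
Let $W$ stack the matrices $W_t$, so that $\|W\|_F^2=(T-N+1)\|b\|_2^2$.

Write $\bar\lambda=r\omega$ with $0\le r<1$ and $|\omega|=1$. Let $\ell$ be the smallest power of two with $(1-r)\ell>1/8$. Then either $\ell=1$ or $(1-r)\ell\le1/4$. Split $\{0,\dots,T-1\}$ into $\lceil T/\ell\rceil$ consecutive intervals $\mathcal I_i$ of length at most $\ell$, and put $\nu_i(\epsilon)=\max_{t\in\mathcal I_i}|U_t\epsilon|$.

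\emph{The gradient of $\nu_i$.} We have $W_sU_t^\top=\re\sum_{k\in\mathbb Z}b_{s-k}a_{t-k}^*$, because $b_{s-k}\neq0$ forces $0\le k<T$. As $s$ varies, these sums are Fourier coefficients of $ba^*$. Hence
\[
\|WU_t^\top\|_F^2\le\oint|b|^2|a|^2\le\frac{1+r}{1-r}\,\|b\|_2^2\le16\ell\|b\|_2^2 .
\]
Almost everywhere, $\nabla\nu_i=U_t^\top\xi$ for some $t$ and some $|\xi|\le1$. Thus $|W\nabla\nu_i|^2\le16\ell\|b\|_2^2$.

\emph{The mean of $\nu_i$.} Extend $\epsilon$ to an independent sequence indexed by $\mathbb Z$, with $\Es|\epsilon_k|^2=2$, and put $\check u_t=\omega^{-t}\sum_{k\in\mathbb Z}a_{t-k}\epsilon_k$. By the Jensen inequality, $\int\nu_i\,d\mu\le\Es\max_{t\in\mathcal I_i}|\check u_t|$. Since $|a|\le|k_\lambda|$ on the circle, $\Es|\check u_t|^2\le2$ and, for $l\ge0$,
\[
\Es|\check u_{t+l}-\check u_t|^2=2\|(1-\omega^l\zeta^l)a\|_2^2\le2\|(1-\omega^l\zeta^l)k_\lambda\|_2^2=4(1-r^l)\le4l(1-r).
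\]
Let $t_0$ be the first point of $\mathcal I_i$ and write $t-t_0$ in binary. Then $\check u_t-\check u_{t_0}$ is a sum of at most one increment from each level $j=0,\dots,\log_2\ell-1$, where level $j$ consists of $2^j$ increments of lag $\ell2^{-j-1}$. Each of these has second moment at most $2^{-j-1}$, and so fourth moment at most $3\cdot4^{-j-1}$. Bounding each maximum through the sum of the fourth powers, we get
\[
\int\nu_i\,d\mu\le\sqrt2+\sum_{j\ge0}(3\cdot2^j)^{1/4}\,2^{-(j+1)/2}<7.3 .
\]

\emph{The prior.} We apply Lemma~\ref{lem:dirichlet} with $\alpha=7.3$ and $\rho=12$. Since $16/(4.7)^2<3/4$, there is a smooth function $\psi$ with compact support in $\{\max_t|U_t\epsilon|<12\}$ such that
\begin{equation}\label{eq:energy}
\int\psi^2d\mu=1,\qquad\mathcal E(\psi)\le\tfrac34(T+\ell)\|b\|_2^2 .
\end{equation}
Draw $\epsilon$ from the law $\psi^2\mu$, whose Lebesgue density we call $\pi$, and let $v_t=U_t\epsilon/12$. This defines $\tilde f$, and $|v_t|\le1$.

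\emph{The risk.} We argue as in the proof of the van Trees inequality \cite{GL}, with a different set of directions at each time. Since $(\mathsf Ha)|_N=0$, the observations $Y_t$ depend only on the weights $\epsilon_k$ with $k\le t-N$. The same is true of $12Lx_{t+1}-W_t\epsilon$. For a filter $g$ with finite risk and for $N-1\le t<T$, we can thus write
\[
\Delta_t:=12\big(Lx_{t+1}-g_{t+1}(Y_t)\big)=W_t\epsilon+q_t(\epsilon),
\]
where $q_t$ depends only on those weights. The operator $W_t\nabla$ differentiates only with respect to the weights with $t-N<k\le t$. By the Fubini theorem, $\int q_t^\top W_t\nabla\pi\,d\epsilon=0$. Let $\Delta$ stack the vectors $\Delta_t$. Integration by parts gives
\[
-\int\Delta^\top W\nabla\pi\,d\epsilon=\|W\|_F^2 .
\]
Next, $\int(W\nabla\psi^2)^\top W\epsilon\,d\mu=\int\psi^2|W\epsilon|^2d\mu-\|W\|_F^2$, again by parts. Therefore
\[
\int_{\pi>0}\frac{|W\nabla\pi|^2}\pi\,d\epsilon\le\int|2W\nabla\psi-\psi W\epsilon|^2d\mu
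=4\mathcal E(\psi)+2\|W\|_F^2-\int\psi^2|W\epsilon|^2d\mu\le(5T+3\ell)\|b\|_2^2 ,
\]
where the last step uses (\ref{eq:energy}). By the Cauchy-Schwarz inequality,
\[
144\,TJ_T(\tilde f,g)\ge\tilde\Es|\Delta|^2\ge\frac{(T-N+1)^2}{5T+3\ell}\,\|b\|_2^2 .
\]
The numbers $N$ and $\ell$ do not depend on $T$, and $\|b\|_2^2\ge\gamma^2/11$. Since $144\cdot5\cdot11<8000$, the claim follows.
\end{proof}

\section{Minimax analysis}\label{sec:main}
We can now compare Algorithm~\ref{alg} with all other filters.

\begin{theorem}\label{thm:main}
Consider the model (\ref{eq:model}) under the assumptions of Section~\ref{sec:form}, with any $L$ and any $c>0$. For each $T$, let $\Bc$ be an ambiguity set such that $\Bc^{\rm pw}\subseteq\Bc\subseteq\Bc^{\rm tot}$. Then the filter $g$ of Algorithm~\ref{alg} satisfies
\[
\Rc_T(\Bc)\le\sup_{\tilde f\in\Bc}J_T(\tilde f,g)\le\Rc_0+\delta(c)\qquad\text{for all }T,
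\]
where $\delta(c)=2\sigma\sqrt{2c}+2\gamma^2c$. Conversely,
\[
\liminf_{T\to\infty}\Rc_T(\Bc)\ge\Rc_0+10^{-4}\delta(c).
\]
\end{theorem}
\begin{proof}
The upper bound is in Proposition~\ref{prop:upper}. For the lower bound, put $\delta_*=\liminf_T\Rc_T(\Bc^{\rm pw})-\Rc_0$.

Let $u$ be a random sequence with the law of Proposition~\ref{prop:drift}, let $w$ be normalized white Gaussian noise independent of $u$, and put $v=w+\sqrt{2c}\,u$. For each fixed value of $u$ this model is in $\Bc^{\rm pw}$. Hence the worst case risk of a filter is at least its risk averaged over $u$. The minimal average risk can only decrease if we reveal separately the outputs generated by $w$ and by $u$. By linearity and independence, it is then the sum of the two separate Bayes risks. The first tends to $\Rc_0$, and the second is at least $2c\gamma^2/8000$ for large $T$. Thus
\begin{equation}\label{eq:low2}
\gamma^2c\le4000\,\delta_* .
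\end{equation}
If $\gamma^2\sqrt c\le40\sigma$, then $\sigma\sqrt c\le320\,\delta_*$ by Proposition~\ref{prop:feedback}. Otherwise $\sigma\sqrt c<\gamma^2c/40\le100\,\delta_*$ by (\ref{eq:low2}). In both cases
\[
\delta(c)\le(640\sqrt2+8000)\,\delta_*\le10^4\delta_* .\qedhere
\]
\end{proof}

The construction of Section~\ref{sec:drift} also applies to unknown but bounded disturbances. It shows that set-membership and other nonlinear estimators cannot improve on the $H_\infty$ level, in mean square over time, by more than an absolute factor.

\begin{corollary}\label{cor:bounded}
Let the input of (\ref{eq:model}) be an unknown deterministic sequence with $|v_t|\le1$. For all sufficiently large $T$,
\[
\frac{\gamma^2}{8000}\le\inf_g\ \sup_{|v_t|\le1}\ \frac1T\sum_{t=1}^T|Lx_t-g_t(Y_{t-1})|^2\le\gamma^2 .
\]
\end{corollary}
\begin{proof}
The lower bound follows from Proposition~\ref{prop:drift}. The upper bound follows from $\theta\|E\|^2<1$ in Proposition~\ref{prop:upper}, by letting $\theta\uparrow\gamma^{-2}$.
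\end{proof}

\begin{remark}
The proof of (\ref{eq:low2}) uses only independent noises $v_t\sim\Nc(u_t,I)$ with deterministic means such that $|u_t|^2\le2c$. It therefore applies to every subset of $\Bc^{\rm tot}$ containing these models, for instance to the Markov densities $\tilde\phi_t(z_t|x_t)$ with pointwise tolerance $c$. Since $\sigma^2\le\gamma^2\Rc_0$, we have $\Rc_0+\delta(c)\le2\Rc_0+4\gamma^2c$. For all such sets, the total risk of Algorithm~\ref{alg} is thus within an absolute factor of the long-run minimax risk.
\end{remark}

\begin{remark}
The assumption $x_0=0$ is only a convenience. If $x_0$ has any fixed law with finite second moments, the upper bound changes by $o(1)$ as $T\to\infty$, because $A-GC$ is stable. The lower bound persists, since we may reveal $x_0$ to the filter. If $BD^\top\ne0$, one removes the known term $BD^\top R^{-1}y_t$ from the state equation, as in \cite[Section~VI]{YZ}, and imposes the assumptions on the transformed matrices.
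\end{remark}

\section{Examples}\label{sec_examples_dummy}\label{sec:examples}
The first two examples show that the guarantee of Theorem~\ref{thm:main} does not hold, with any constant, for two existing filters. The third shows that time invariance cannot be dropped. In the first two, $v_t=(w_t,w'_t)\in\Rs^2$.

\emph{The standard Kalman filter.} Consider the degenerate model with $n=2N+1$ and
\[
x_t=(w_{t-1},\dots,w_{t-2N-1}),\qquad y_t=w_{t-N-1}+w_t',\qquad Lx_t=\sum_{0<|k|\le N}\frac{w_{t-N-1+k}}k .
\]
The zero filter shows that $\Rc_0\le\pi^2/3<4$ and $\gamma\le\sup_\vartheta|2\sum_{k=1}^Nk^{-1}\sin k\vartheta|<4$. Hence $\sigma<8$, and $\delta(c)\le23\sqrt c+32c$ for every $N$. The Kalman filter estimates each $w_{t-N-1+k}$ with $k<0$ by half of the corresponding observation, and the other terms by zero. If nature adds the constant $\sqrt{2c}$ to $w_t$, the error acquires the steady state mean $\sqrt{c/2}\sum_{k=1}^Nk^{-1}$. The worst case excess risk of the Kalman filter over $\Bc^{\rm pw}$ is therefore at least $\frac c2\ln^2N$, which is unbounded in $N$.

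\emph{The incremental robust Kalman filter.} Let $x_{t+1}=x_t+cw_t$, $y_t=x_t+w_t'$ and $L=1$, and let $c\to0$. Then $\Rc_0=O(c)$, and the filter $\hat x_{t+1}=y_t$ shows that $\gamma^2\le1+c^2$. So Algorithm~\ref{alg} has worst case risk $O(c)$. For this model the filter of \cite{LN,YZ} iterates
\[
\tilde P_{t+1}=\rho\Big(\frac{\tilde P_t}{1+\tilde P_t}+c^2\Big),\qquad\rho>1,\quad\rho-1-\ln\rho=2c .
\]
The limit satisfies $\tilde P\ge\rho-1$, so the limit gain $G=\tilde P/(1+\tilde P)$ is at least $1-1/\rho$. Already under the nominal model, the steady state error variance is
\[
\frac{c^2+G^2}{2G-G^2}\ge\frac{\rho-1}{\rho+1}=(1+o(1))\sqrt c .
\]
Its ratio to the minimax risk tends to infinity. This does not contradict \cite{LN,YZ}, where the filter is derived for the myopic game.

\emph{A periodic model.} Let $x_{t+1}=x_t\in\Rs^n$, $x_0\sim\Nc(0,I)$, $y_t=a_t^\top x_t+v_t$, $L=I$ and $c=1$. Here $a_t$ runs periodically through a finite $1/2$-net of the unit sphere. The nominal Kalman error tends to zero.

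Consider an affine estimate $\sum_{s<t}k_sy_s+k$ of $x_t$, and put $Z=\sum_{s<t}k_sa_s^\top$. Draw $\xi\sim\Nc(0,I)$ and give $v_s$ the admissible mean $u_s=\sqrt2\,\mathrm{sign}(a_s^\top\xi)$. Since $\Es[\xi^\top\sum_sk_su_s]=(2/\sqrt\pi)\tr Z$, the mean square error averaged over $\xi$ is at least
\[
\|I-Z\|_F^2+\Es\Big|\sum_sk_su_s\Big|^2\ge\frac{(n-\tr Z)^2+(\tr Z)^2}n\ge\frac n2 .
\]
This holds at every time, with the same law of $u$. Every affine filter thus has worst case risk at least $n/2$ over $\Bc^{\rm pw}$.

On the other hand, in $\Bc^{\rm pw}$ the conditional mean of $v_t$ is at most $\sqrt2$ in modulus, and its conditional variance is bounded by a constant. For each $a$ in the net, let $\bar y_a$ be the average of the past observations with $a_s=a$. Then $|\bar y_a-a^\top x_0|\le\sqrt2+o(1)$, where the remainder tends to zero in mean square, uniformly over the set. Let $\hat x_t$ minimize $\max_a|\bar y_a-a^\top\hat x_t|$, and use $\hat x_t=0$ during the first period. Then
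\[
|x_0-\hat x_t|\le2\max_a|a^\top(x_0-\hat x_t)|\le4\sqrt2+o(1).
\]
This nonlinear filter has long-run worst case risk at most $32$. Affine filters therefore lose a factor of at least $n/64$.

\section{Conclusions}\label{sec:conc}
We have determined, up to an absolute constant, the price of model uncertainty in time-invariant Kalman filtering when each transition density is subject to a pointwise relative entropy tolerance. The excess minimax risk has order $\sigma\sqrt c+\gamma^2c$ for every tolerance, with or without degenerate densities. The order is the same for pointwise, incremental and total constraints, and one fixed gain filter attains it in all three cases. Nonlinear filters can gain at most an absolute factor, whereas for periodic models they can gain a factor proportional to the state dimension. The best constant in Theorem~\ref{thm:main} and the corresponding result for output feedback control are left open.

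\begin{thebibliography}{99}
\bibitem{Whittle} P. Whittle, \emph{Risk-Sensitive Optimal Control}. Wiley, 1990.
\bibitem{BJP} R. K. Boel, M. R. James, and I. R. Petersen, ``Robustness and risk-sensitive filtering,'' \emph{IEEE Trans. Autom. Control}, vol.~47, pp.~451--461, 2002.
\bibitem{YUP} M.-G. Yoon, V. A. Ugrinovskii, and I. R. Petersen, ``Robust finite horizon minimax filtering for discrete-time stochastic uncertain systems,'' \emph{Systems Control Lett.}, vol.~52, 2004.
\bibitem{HS} L. P. Hansen and T. J. Sargent, \emph{Robustness}. Princeton University Press, 2008.
\bibitem{HSK} B. Hassibi, A. H. Sayed, and T. Kailath, \emph{Indefinite-Quadratic Estimation and Control}. SIAM, 1999.
\bibitem{LN} B. C. Levy and R. Nikoukhah, ``Robust state space filtering under incremental model perturbations subject to a relative entropy tolerance,'' \emph{IEEE Trans. Autom. Control}, vol.~58, 2013.
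\bibitem{YZ} S. Yi and M. Zorzi, ``Robust Kalman filtering under model uncertainty: the case of degenerate densities,'' arXiv:2108.11266, 2021.
\bibitem{Zorzi} M. Zorzi, ``Convergence analysis of a family of robust Kalman filters based on the contraction principle,'' arXiv:1705.05286, 2017.
\bibitem{FFZFL} M. Fochesato, L. Falconi, M. Zorzi, A. Ferrante, and J. Lygeros, ``Distributionally robust LQG with Kullback-Leibler ambiguity sets,'' arXiv:2505.08370, 2025.
\bibitem{TIKK} B. Ta\c{s}kesen, D. A. Iancu, \c{C}. Ko\c{c}yi\u{g}it, and D. Kuhn, ``Optimality of linear policies in distributionally robust linear quadratic control,'' arXiv:2508.11858, 2025.
\bibitem{KHMH} T. Kargin, J. Hajar, V. Malik, and B. Hassibi, ``Distributionally robust Kalman filtering over finite and infinite horizon,'' arXiv:2407.18837, 2024.
\bibitem{AW} ``Distributionally robust Kalman filter under adapted Wasserstein ambiguity,'' arXiv:2612.42931.
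\bibitem{Iyengar} G. N. Iyengar, ``Robust dynamic programming,'' \emph{Math. Oper. Res.}, vol.~30, 2005.
\bibitem{CE} Z. Chen and L. Epstein, ``Ambiguity, risk, and asset returns in continuous time,'' \emph{Econometrica}, vol.~70, 2002.
\bibitem{JKS} S. Ji, C. Kong, and C. Sun, ``A robust Kalman-Bucy filtering problem,'' arXiv:1905.01791, 2019.
\bibitem{ZX} J. Zhang and J. Xiong, ``Stochastic filtering under model ambiguity,'' arXiv:2204.01226, 2022.
\bibitem{Donoho} D. L. Donoho, ``Statistical estimation and optimal recovery,'' \emph{Ann. Statist.}, vol.~22, 1994.
\bibitem{JN1} A. Juditsky and A. Nemirovski, ``Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss,'' arXiv:1602.01355, 2016.
\bibitem{JN2} A. Juditsky and A. Nemirovski, ``Near-optimality of linear recovery from indirect observations,'' arXiv:1704.00835, 2017.
\bibitem{Gyongy} I. Gy\"ongy, ``Mimicking the one-dimensional marginal distributions of processes having an It\^o differential,'' \emph{Probab. Theory Related Fields}, vol.~71, 1986.
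\bibitem{LR} P. Lancaster and L. Rodman, \emph{Algebraic Riccati Equations}. Oxford University Press, 1995.
\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.
\bibitem{Bonsall} F. F. Bonsall, ``Boundedness of Hankel matrices,'' \emph{J. London Math. Soc.}, vol.~29, pp.~289--300, 1984.
\bibitem{Treil} S. Treil, ``A remark on the reproducing kernel thesis for Hankel operators,'' arXiv:1201.0063.
\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil, and A. Volberg, ``Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts,'' \emph{J. Reine Angew. Math.}, vol.~542, pp.~147--171, 2002.
\bibitem{Royen} T. Royen, ``A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions,'' \emph{Far East J. Theor. Stat.}, vol.~48, 2014.
\bibitem{Huang} Y. C. Huang, ``On eigenvalue inequalities of Schmuckenschl\"ager,'' arXiv:2305.05264, 2023.
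\bibitem{FP} D. Faifman and I. Polterovich, ``The Faber-Krahn position of convex bodies and Gaussian measure inequalities,'' arXiv:2607.21539, 2026.
\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{GL} R. D. Gill and B. Y. Levit, ``Applications of the van Trees inequality: a Bayesian Cram\'er-Rao bound,'' \emph{Bernoulli}, vol.~1, 1995.
\end{thebibliography}

\end{document}
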